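\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PS}{\mathcal{PS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the sharp energy estimates for linear wave equations with time-dependent propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave equations whose propagation speed depends on time, stabilizes in an integral sense, and obeys prescribed bounds on two derivatives. Ghisi and Gobbino found the exact growth rate of the energy in this class, by proving an estimate and constructing solutions that attain it. We give a shorter proof of both halves of their result, with weaker assumptions and, in the estimate, smaller constants.

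For the estimate we correct the logarithm of the energy instead of the energy, so that a single argument covers all frequencies. For the counterexamples we line up rescaled copies of one elementary block, so that the growth exponent is exactly a Riemann sum.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L20, 35L90, 35B40.
\end{abstract}

\section{Introduction}

This note concerns the wave equation $u_{tt}-c(t)\Delta u=0$ and its abstract version
\begin{equation}
u''(t)+c(t)Au(t)=0,
\qquad t\geq t_0,
\label{eqn:main}
\end{equation}
where $A$ is a non-negative self-adjoint operator. The coefficient $c$ is of class $C^2$ and, for every $t\geq t_0$, it satisfies
\begin{gather}
0<\Lambda_1\leq c(t)\leq\Lambda_2,
\label{hp:hyp}\\
\int_t^{+\infty}|c(\tau)-c_\infty|\,d\tau\leq S(t),
\label{hp:stab}\\
|c'(t)|\leq\gamma(t),\qquad |c''(t)|\leq\gamma(t)^2,
\label{hp:der}
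\end{gather}
for some constant $c_\infty$ and two given functions $S$ and $\gamma$. One speaks of \emph{generalized energy conservation} (GEC) when the energy of each solution stays between two fixed positive multiples of its initial value. The problem is to decide for which $S$ and $\gamma$ this happens, and how fast the energy can grow otherwise.

\paragraph{\textmd{\textit{Previous literature}}}

M.~Reissig and J.~Smith~\cite{RS} obtained GEC for $\gamma(t)=C/t$, with no need of (\ref{hp:stab}). F.~Hirosawa~\cite{H} showed that stabilization conditions make room for faster oscillations. For $\gamma(t)\sim t^{-\beta}$ and $S(t)\sim t^\alpha$ with $\alpha<0$, M.~R.~Ebert, L.~Fitriana and F.~Hirosawa~\cite{EFH} proved GEC in the range $2\beta\geq1+\alpha$.

The sharp answer is due to M.~Ghisi and M.~Gobbino~\cite{GG}. It is expressed through the functions
\begin{equation}
G(t):=\int_{t_0}^t\gamma(\tau)^2\,d\tau,
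\qquad
M(t):=\max_{\tau\in[t_0,t]}G(\tau)S(\tau).
\label{defn:GM}
\end{equation}
The energy grows at most like $\exp(CM(t)^{1/2})$ when $\gamma$ is monotone~\cite[Theorem~2.4]{GG}. Under some further assumptions, this rate is attained, up to the value of $C$, by a single solution with a single coefficient~\cite[Theorem~2.8]{GG}.

The energy method behind the first theorem has since been developed, on bounded time intervals, in~\cite{GG50,GGR}. We know of no proof of the two theorems other than the original one.

\paragraph{\textmd{\textit{Our contribution}}}

We reprove both theorems in full. Besides the spectral reduction to the equations
\begin{equation}
v''(t)+\lambda^2c(t)v(t)=0,
\label{eqn:ode}
\end{equation}
we use only calculus and the uniform boundedness principle. The shorter arguments also give slightly more. The estimate holds without any monotonicity of $\gamma$, and the counterexamples exist without any differentiability of $\gamma$, whereas three derivatives are required in~\cite{GG}.

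\paragraph{\textmd{\textit{Overview of the technique}}}

We keep two ideas from~\cite{GG}. One is to switch between two energies at the time when their errors balance. The other is the choice of the frequencies, the sizes and the time intervals of the resonant oscillations. The changes are the following.

\begin{itemize}
\item The corrected energy of S.~Tarama~\cite{T} has the form $J\cdot(1+r)$, where $J$ is the hyperbolic energy and $r$ is of order $c'/\lambda$. It controls the solution only where $r$ is small. For this reason the proof in~\cite{GG} separates small from large frequencies and increasing from decreasing $\gamma$, and needs an additional lemma for the region where $r$ is large. We work with $\log J+r$. Then the size of $r$ matters only at the two ends of the time interval, and there it is controlled by the integral of $|c''|$, unless $c$ is monotone.

\item The counterexamples of~\cite{GG} use the resonant coefficient of~\cite{DGCS} with a smoothly varying amplitude. This calls for a cutoff, estimates on three derivatives of the amplitude, a growth lemma for $G$, a lemma on oscillatory integrals, and an arithmetic adjustment of the frequency and of the interval. We let the amplitude jump at the zeros of the solution, near which our coefficient is constant, and none of these steps is needed.

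\item The solution to (\ref{eqn:main}) comes from the uniform boundedness principle instead of an explicit series.
\end{itemize}

The individual tools are classical. Polar coordinates go back to Pr\"ufer, and integrating by parts in the equation for the logarithm of the amplitude is a familiar device in spectral theory (see for example~\cite{KLS}, and~\cite{GGdamp} for damped wave equations). Our block is a variant of the example of~\cite{DGCS}, and resonant coefficients that are constant near the ends of each period were used in~\cite{CJS,CL}. Deducing an unbounded solution from unbounded propagators is standard as well.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements and their comparison with those of~\cite{GG}. The estimate is proved in section~\ref{sec:positive}, and its optimality in section~\ref{sec:negative}.

\section{Statements}\label{sec:statements}

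\subsection{Notation and definitions}

As in~\cite{GG}, $\HH$ is a real Hilbert space and $A$ is a non-negative multiplication operator. Thus we identify $\HH$ with a space $L^2(\mathcal{M},\mu)$, in which $A$ multiplies by $\lambda(\xi)^2$ for some measurable function $\lambda(\xi)\geq0$. As usual, we assume that every set of positive measure contains one of finite positive measure. For $\lambda_*\geq0$, the number $\lambda_*^2$ lies in the spectrum $\sigma(A)$ if and only if the set $\{\xi:|\lambda(\xi)-\lambda_*|\leq r\}$ has positive measure for every $r>0$.

\begin{defn}[Admissible coefficients]\label{defn:PS}
Fix real numbers $t_0$ and $0<\Lambda_1\leq\Lambda_2$, and continuous functions $S,\gamma:[t_0,+\infty)\to[0,+\infty)$, where $S$ is non-increasing and tends to $0$ at infinity. We write $\PS$ for the set of all $c\in C^2([t_0,+\infty))$ that satisfy (\ref{hp:hyp}), (\ref{hp:stab}) and (\ref{hp:der}) with some constant $c_\infty$, which then belongs to $[\Lambda_1,\Lambda_2]$. The functions $G$ and $M$ are given by (\ref{defn:GM}).
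\end{defn}

For $c\in\PS$, each pair of initial data in $D(A^{1/2})\times\HH$ determines a unique solution to (\ref{eqn:main}) such that $(u,u')$ is continuous with values in this space. Its components $u(\cdot,\xi)$ solve (\ref{eqn:ode}) with $\lambda=\lambda(\xi)$. We measure solutions to (\ref{eqn:main}) and (\ref{eqn:ode}) by the energies
\[
\E_u(t):=\frac{\|u'(t)\|^2}{c_\infty^{1/2}}+c_\infty^{1/2}\|A^{1/2}u(t)\|^2,
\qquad
E(t):=\frac{v'(t)^2}{c_\infty^{1/2}}+\lambda^2c_\infty^{1/2}v(t)^2.
\]
Thus $\E_u(t)$ is the integral over $\mathcal{M}$ of the energies of the components of $u$.

\subsection{Positive result -- Two-sided energy estimate}

\begin{thm}[Energy estimate]\label{thm:est}
In the setting of Definition~\ref{defn:PS}, set
\[
H:=\frac{(2\Lambda_1+2)^{1/2}}{\Lambda_1^{3/2}}.
\]
Then for every $c\in\PS$, every solution $u$ to (\ref{eqn:main}), and every $t\geq t_0$,
\[
\frac{\Lambda_1}{\Lambda_2}\exp\left(-HM(t)^{1/2}\right)\E_u(t_0)
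\leq\E_u(t)\leq
\frac{\Lambda_2}{\Lambda_1}\exp\left(HM(t)^{1/2}\right)\E_u(t_0).
\]
In particular, GEC holds when the product $GS$ is bounded.
\end{thm}

\begin{rmk}
In both statements of~\cite[Theorem~2.4]{GG}, the constant in front of the exponential is at least $3\Lambda_2/\Lambda_1$, and the one inside it is at least $(2\Lambda_1+3)^{1/2}\Lambda_1^{-3/2}$. Hence Theorem~\ref{thm:est} implies both of them with their explicit constants, together with the lower bounds of~\cite[Remark~2.5]{GG}.
\end{rmk}

\subsection{Negative result -- Counterexamples}

\begin{thm}[Optimality]\label{thm:opt}
In the setting of Definition~\ref{defn:PS}, suppose that
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\sigma(A)$ contains a half-line,
\item $\Lambda_1<\Lambda_2$ and the product $GS$ is unbounded,
\item $\gamma$ is monotone, and there is $L\geq1$ such that $\gamma(t)^2S(t)\leq L^2G(t)$ for all large $t$.
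\end{enumerate}
Then there exist a constant $\eta>0$ depending only on $\Lambda_1$, $\Lambda_2$, $L$, a coefficient $c\in\PS$ of class $C^\infty$, and a solution $u$ to (\ref{eqn:main}) such that
\begin{equation}
\limsup_{t\to+\infty}\E_u(t)\exp\left(-\eta M(t)^{1/2}\right)=+\infty.
\label{th:opt}
\end{equation}
In particular $u$ is nonzero, and $\E_u(t)\geq\E_u(t_0)\exp(\eta M(t)^{1/2})$ along a sequence of times that tends to $+\infty$.
\end{thm}

\begin{rmk}
In place of (iii), \cite[Theorem~2.8]{GG} requires $\gamma$ to be monotone and of class $C^3$, with $|\gamma'|$, $|\gamma''|$, $|\gamma'''|$ bounded by $\Lambda_3\gamma$. Integrating $(\gamma^2)'\leq2\Lambda_3\gamma^2$ gives
\[
\gamma(t)^2\leq\gamma(t_0)^2+2\Lambda_3G(t).
\]
Since $S(t)\to0$, and $G(t)\to+\infty$ by (ii), condition (iii) follows with $L=1$. Hence Theorem~\ref{thm:opt} contains that result. The weaker spectral assumptions of~\cite[Remark~2.9]{GG} are covered in Remark~\ref{rmk:spectrum} below.
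\end{rmk}

\subsection{Two examples}

If $t_0>0$, $\gamma(t)=t^{-\beta}$ and $S(t)=t^\alpha$ with $\alpha<0$, then $M$ is bounded for $2\beta\geq1+\alpha$. Otherwise $M(t)$ is of order $t^{1+\alpha-2\beta}$ and (iii) holds. When $\Lambda_1<\Lambda_2$, we recover from the two theorems that GEC holds exactly for $2\beta\geq1+\alpha$.

Now take $t_0=0$, $\gamma(t)=2t^{1/2}\exp(t^2)$ and $S(t)=(1+t)^{-p}$ with $p>0$ (the case $p=1/2$ is~\cite[Example~2.7]{GG}). Here $G(t)=\exp(2t^2)-1$, so (iii) holds exactly for $p\geq1$. For $p<1$ the conclusion (\ref{th:opt}) is false. Indeed, by (\ref{eqn:polar}) below, the logarithm of the energy grows at most like a multiple of
\[
\int_0^t\gamma(\tau)\,d\tau\sim t^{-1/2}\exp(t^2),
\]
while $M(t)^{1/2}\sim t^{-p/2}\exp(t^2)$. In this family, therefore, (iii) is the exact condition.

\section{Energy estimate (proof of Theorem~\ref{thm:est})}\label{sec:positive}

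It is enough to show that every nonzero solution $v$ to (\ref{eqn:ode}) satisfies
\begin{equation}
\left|\log\frac{E(t)}{E(t_0)}\right|\leq\log\frac{\Lambda_2}{\Lambda_1}+HM(t)^{1/2}
\qquad\forall t\geq t_0,
\label{th:ode}
\end{equation}
because we can then exponentiate and integrate over $\mathcal{M}$. For $\lambda=0$ the energy is constant, so we assume that $\lambda>0$.

\subsection{The logarithmic correction}

\begin{lemma}\label{lemma:log}
Set $\kappa:=(\Lambda_1+1)/(2\Lambda_1^{5/2})$. Then for every $\lambda>0$ and every $s\geq t_0$,
\[
\left|\log\frac{E(s)}{E(t_0)}\right|\leq\log\frac{\Lambda_2}{\Lambda_1}+\frac{\kappa}{\lambda}G(s).
\]
\end{lemma}

\begin{proof}
Define $J>0$ and $\theta$, both of class $C^1$, by
\[
c^{-1/4}v'=J^{1/2}\cos\theta,
\qquad
\lambda c^{1/4}v=J^{1/2}\sin\theta.
\]
In these variables (\ref{eqn:ode}) becomes
\begin{equation}
(\log J)'=-\frac{c'}{2c}\cos2\theta,
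\qquad
\theta'=\lambda c^{1/2}+\frac{c'}{4c}\sin2\theta,
\label{eqn:polar}
\end{equation}
and consequently
\begin{equation}
\left(\log J+\frac{c'\sin2\theta}{4\lambda c^{3/2}}\right)'
=\frac{\sin2\theta}{4\lambda}
\left(\frac{c''}{c^{3/2}}-\frac{3-\cos2\theta}{2}\cdot\frac{(c')^2}{c^{5/2}}\right).
\label{eqn:key}
\end{equation}
We claim that
\begin{equation}
\left|\log\frac{J(s)}{J(t_0)}\right|\leq
\frac12\left|\log\frac{c(s)}{c(t_0)}\right|+\frac{\kappa}{\lambda}G(s).
\label{est:J}
\end{equation}
If $c'$ has no zero in $[t_0,s]$, then it has constant sign, and the first equation in (\ref{eqn:polar}) gives (\ref{est:J}) even without the last term. If $c'$ has a zero, then integrating $c''$ from this zero to the two endpoints we find that $|c'(t_0)|+|c'(s)|\leq G(s)$. This bounds the boundary terms in the integral of (\ref{eqn:key}), while (\ref{hp:der}) bounds the right-hand side, and we obtain
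\[
\left|\log\frac{J(s)}{J(t_0)}\right|\leq
\frac{G(s)}{4\lambda\Lambda_1^{3/2}}
+\frac{G(s)}{4\lambda}\left(\frac{1}{\Lambda_1^{3/2}}+\frac{2}{\Lambda_1^{5/2}}\right)
=\frac{\kappa}{\lambda}G(s).
\]
So (\ref{est:J}) holds in both cases.

Comparing $J=c^{-1/2}(v')^2+\lambda^2c^{1/2}v^2$ with $E$ term by term, we see that $|\log(E/J)|\leq\frac12|\log(c/c_\infty)|$. Therefore
\[
\left|\log\frac{E(s)}{E(t_0)}\right|\leq
\frac12\left(\left|\log\frac{c(t_0)}{c_\infty}\right|
+\left|\log\frac{c(s)}{c(t_0)}\right|
+\left|\log\frac{c_\infty}{c(s)}\right|\right)+\frac{\kappa}{\lambda}G(s).
\]
The parenthesis is the sum of the mutual distances of three points of $[\log\Lambda_1,\log\Lambda_2]$, and so it is at most $2\log(\Lambda_2/\Lambda_1)$.
\end{proof}

\subsection{Choice of the switching time}

From $E'=-2\lambda^2c_\infty^{-1/2}(c-c_\infty)vv'$ and $2\lambda|vv'|\leq E$ we get
\[
|(\log E)'|\leq\lambda\Lambda_1^{-1/2}|c-c_\infty|.
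\]
Fix $t\geq t_0$. For $s\in[t_0,t]$ we use Lemma~\ref{lemma:log} in $[t_0,s]$ and the last inequality in $[s,t]$. The left-hand side of (\ref{th:ode}) is then at most $\log(\Lambda_2/\Lambda_1)+P(s)+Q(s)$, where
\[
P(s):=\frac{\kappa}{\lambda}G(s),
\qquad
Q(s):=\frac{\lambda}{\Lambda_1^{1/2}}\int_s^t|c(\tau)-c_\infty|\,d\tau.
\]
These functions are continuous and non-negative, with $P(t_0)=Q(t)=0$, so they agree at some $s\in[t_0,t]$. At this point, by (\ref{hp:stab}),
\[
P(s)+Q(s)=2\left[P(s)Q(s)\right]^{1/2}
\leq2\left[\kappa\Lambda_1^{-1/2}G(s)S(s)\right]^{1/2}
\leq HM(t)^{1/2}.
\]
This proves (\ref{th:ode}), and hence Theorem~\ref{thm:est}.\qed

\section{Counterexamples (proof of Theorem~\ref{thm:opt})}\label{sec:negative}

Throughout this section the assumptions of Theorem~\ref{thm:opt} are in force, and
\[
c_\infty:=\frac{\Lambda_1+\Lambda_2}{2},
\qquad
m:=c_\infty^{1/2}.
\]
Since $GS$ is unbounded, $S$ never vanishes, and the non-decreasing functions $G$, $G/S$ and $M$ tend to $+\infty$. We first amplify one frequency in one interval.

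\begin{prop}[Amplification of one frequency]\label{prop:main}
There is $\eta>0$, depending only on $\Lambda_1$, $\Lambda_2$, $L$, for which the following is true. Suppose that $t_0\leq a<b$ and $\lambda>0$ satisfy
\[
\lambda^2=\frac{G(b)}{S(b)},
\qquad
G(b)\geq2G(a),
\qquad
\gamma\leq L\lambda\ \text{ in }[a,b].
\]
Then there exists $c\in C^\infty([a,b])$, equal to $c_\infty$ near $a$ and $b$, such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item conditions (\ref{hp:hyp}) and (\ref{hp:der}) hold in $[a,b]$, and $\int_a^b|c(\tau)-c_\infty|\,d\tau\leq S(b)/2$,
\item every solution to (\ref{eqn:ode}) with $v(a)=0$ satisfies
\[
E(b)\geq E(a)\exp\left(3\eta\,[G(b)S(b)]^{1/2}-4\right).
\]
\end{enumerate}
\end{prop}

\subsection{The building block}

\begin{lemma}\label{lemma:block}
There is $K>0$, depending only on $m$, for which the following is true. Given $\lambda>0$, $\delta\in[0,1]$, and a closed interval $I$ of length $\pi/(m\lambda)$, there exists $c\in C^\infty(I)$, equal to $c_\infty$ near the endpoints, such that
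\begin{equation}
|c-c_\infty|\leq K\delta,
\qquad
|c'|\leq K\delta\lambda,
\qquad
|c''|\leq K\delta\lambda^2.
\label{th:block}
\end{equation}
Moreover, every solution to (\ref{eqn:ode}) that vanishes at the left endpoint of $I$ also vanishes at the right endpoint, and between the two its energy is multiplied by $e^{2\delta}$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C^\infty([0,\pi])$ equal to $0$ near $0$ and to $1$ near $\pi$. The function $w(\tau):=e^{\delta\varphi(\tau)}\sin\tau$ solves $w''+qw=0$ with
\[
q(\tau):=1-\delta\left(\varphi''(\tau)+2\varphi'(\tau)\cot\tau\right)-\delta^2\varphi'(\tau)^2.
\]
Here $\delta$ and $\delta^2$ multiply two fixed smooth functions with compact support in $(0,\pi)$. Hence, if $t_*$ is the left endpoint of $I$, the coefficient $c(t):=m^2q(m\lambda(t-t_*))$ equals $c_\infty$ near the endpoints and satisfies (\ref{th:block}). The solutions to (\ref{eqn:ode}) that vanish at $t_*$ are the multiples of $w(m\lambda(t-t_*))$. The last assertion thus follows from $w(0)=w(\pi)=0$, $w'(0)=1$ and $w'(\pi)=-e^\delta$.
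\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\paragraph{\textmd{\textit{Definition of $c$}}}

Set
\[
\ep:=\frac{1}{L^2}\min\left\{1,\frac{1}{2K},\frac{\Lambda_2-\Lambda_1}{2K}\right\},
\qquad
\eta:=\frac{\ep m}{3\pi},
\qquad
\ell:=\frac{\pi}{m\lambda}.
\]
Starting from $a$, divide $[a,b]$ into consecutive intervals $I_1,\ldots,I_N$ of length $\ell$ (possibly $N=0$), followed by a remainder shorter than $\ell$. In the remainder we put $c:=c_\infty$. In $I_j$ we use the coefficient of Lemma~\ref{lemma:block} with
\[
\delta_j:=\frac{\ep}{\lambda^2}\min_{I_j}\gamma^2,
\]
which is allowed because $\delta_j\leq\ep L^2\leq1$. All the pieces equal $c_\infty$ near their endpoints, so $c$ is smooth.

\paragraph{\textmd{\textit{Bounds on $c$}}}

By (\ref{th:block}) and $\gamma\leq L\lambda$, in the whole of $[a,b]$ we have
\[
|c-c_\infty|\leq\frac{K\ep\gamma^2}{\lambda^2}\leq\frac{\Lambda_2-\Lambda_1}{2},
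\qquad
|c'|\leq\frac{K\ep\gamma^2}{\lambda}\leq\gamma,
\qquad
|c''|\leq K\ep\gamma^2\leq\gamma^2.
\]
The first inequality also shows that the integral of $|c-c_\infty|$ over $[a,b]$ is at most $K\ep G(b)/\lambda^2\leq S(b)/2$. This proves statement~(1).

\paragraph{\textmd{\textit{Growth of the energy}}}

A solution with $v(a)=0$ vanishes at the endpoints of every $I_j$, and its energy is constant in the remainder. Hence
\[
E(b)=E(a)\exp\Bigl(2\sum_{j=1}^N\delta_j\Bigr).
\]
The function $\gamma^2$ is monotone in $[a,b]$, with values in $[0,L^2\lambda^2]$. Its oscillations in the intervals $I_j$ therefore add up to at most $L^2\lambda^2$, and its integral over the remainder is at most $\ell L^2\lambda^2$. It follows that
\[
\ell\sum_{j=1}^N\min_{I_j}\gamma^2
\geq\int_a^b\gamma(\tau)^2\,d\tau-2\ell L^2\lambda^2
\geq\frac{G(b)}{2}-2\ell L^2\lambda^2.
\]
Multiplying by $2\ep/(\ell\lambda^2)$ we obtain
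\[
2\sum_{j=1}^N\delta_j\geq\frac{\ep m}{\pi}\cdot\frac{G(b)}{\lambda}-4\ep L^2
\geq3\eta\,[G(b)S(b)]^{1/2}-4,
\]
which proves statement~(2).\qed

\subsection{From Proposition~\ref{prop:main} to Theorem~\ref{thm:opt}}

\paragraph{\textmd{\textit{Choice of the intervals}}}

Any point $b$ that realizes the maximum in (\ref{defn:GM}) satisfies $M(b)=G(b)S(b)$, and these points form an unbounded set because $M(t)\to+\infty$. By (i), there are thus arbitrarily large $b$ with
\begin{equation}
M(b)=G(b)S(b)
\qquad\text{and}\qquad
G(b)/S(b)\in\sigma(A).
\label{defn:good}
\end{equation}
Set $b_0:=t_0$. For $k\geq1$, choose $b_k\geq b_{k-1}+1$ that satisfies (\ref{defn:good}) and is so large that, with $\lambda_k:=[G(b_k)/S(b_k)]^{1/2}$,
\begin{gather*}
G(b_k)\geq2G(b_{k-1}),
\qquad
S(b_k)\leq\tfrac12S(b_{k-1}),
\qquad
M(b_k)\geq k^2M(b_{k-1}),
\\
m\lambda_k^2\geq1,
\qquad
\max\{\gamma(t_0),\gamma(b_k)\}\leq L\lambda_k.
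\end{gather*}
The last condition can be met because of (iii), and by monotonicity it gives $\gamma\leq L\lambda_k$ in $[t_0,b_k]$.

\paragraph{\textmd{\textit{The coefficient}}}

In each interval $[b_{k-1},b_k]$ we define $c$ by Proposition~\ref{prop:main} with $\lambda=\lambda_k$. The resulting function is smooth in $[t_0,+\infty)$ and satisfies (\ref{hp:hyp}) and (\ref{hp:der}). For $t\in[b_{k-1},b_k]$ we also have
\[
\int_t^{+\infty}|c(\tau)-c_\infty|\,d\tau\leq\frac12\sum_{i\geq k}S(b_i)\leq S(b_k)\leq S(t),
\]
and so $c\in\PS$.

Let $v_k$ be a nonzero solution to (\ref{eqn:ode}) with $\lambda=\lambda_k$ and $v_k(b_{k-1})=0$, normalized so that its energy satisfies $E_k(t_0)=1$. We apply (\ref{th:ode}) up to time $b_{k-1}$, and then Proposition~\ref{prop:main}. Since $M(b_{k-1})^{1/2}\leq M(b_k)^{1/2}/k$, for all large $k$ we find that
\begin{equation}
E_k(b_k)\geq\frac{\Lambda_1}{\Lambda_2}
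\exp\left(\Bigl(3\eta-\frac Hk\Bigr)M(b_k)^{1/2}-4\right)
\geq\exp\left(2\eta M(b_k)^{1/2}\right).
\label{est:Ek}
\end{equation}

\paragraph{\textmd{\textit{The solution}}}

Identify the solutions to (\ref{eqn:main}) with their initial data. They form a Hilbert space $X=D(A^{1/2})\times\HH$, with $\|u\|_X^2:=\|u(t_0)\|^2+\E_u(t_0)$. The linear maps
\[
T_k:X\to\HH\times\HH,
\qquad
T_ku:=\left(c_\infty^{1/4}A^{1/2}u(b_k),\,c_\infty^{-1/4}u'(b_k)\right),
\]
satisfy $\|T_ku\|^2=\E_u(b_k)$, and each of them is bounded by Theorem~\ref{thm:est}.

Fix $k$. Since $\lambda_k^2\in\sigma(A)$, for every $n\geq1$ there is a unit vector $f_n\in\HH$ that vanishes where $|\lambda(\xi)-\lambda_k|>1/n$. Let $u_n$ be the solution with initial data $(v_k(t_0)f_n,v_k'(t_0)f_n)$. Solutions to (\ref{eqn:ode}) with fixed initial data depend continuously on $\lambda$, and hence, as $n\to+\infty$,
\[
\|T_ku_n\|^2\to E_k(b_k),
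\qquad
\|u_n\|_X^2\to v_k(t_0)^2+1\leq\frac{1}{m\lambda_k^2}+1\leq2.
\]
Thus $\|T_k\|^2\geq E_k(b_k)/2$. By (\ref{est:Ek}), the norms of the operators $\exp(-\eta M(b_k)^{1/2}/2)\,T_k$ are unbounded. The uniform boundedness principle now provides $u\in X$ such that
\[
\sup_{k\geq1}\E_u(b_k)\exp\left(-\eta M(b_k)^{1/2}\right)=+\infty,
\]
which proves (\ref{th:opt}).\qed

\begin{rmk}[Spectra with gaps]\label{rmk:spectrum}
Assumption (i) served only to find arbitrarily large $b$ that satisfy (\ref{defn:good}). If the equality in (\ref{defn:good}) is relaxed to $M(b)\leq\Gamma G(b)S(b)$ for a fixed $\Gamma$, the only change is that $\eta\Gamma^{-1/2}$ replaces $\eta$ from (\ref{est:Ek}) onward. This covers the two variants in~\cite[Remark~2.9]{GG}.
\begin{itemize}
\item Suppose that $GS$ is non-decreasing and $\sigma(A)$ is unbounded. Then $M=GS$ everywhere, and the continuous function $G/S$ takes values in $\sigma(A)$ at arbitrarily large times.

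\item Suppose that $\sigma(A)$ meets $(x,\Gamma x)$ for every large $x$. Given a large $s$ with $M(s)=G(s)S(s)$, choose $b\geq s$ such that $G(b)/S(b)$ lies in $\sigma(A)$ and does not exceed $\Gamma G(s)/S(s)$. Then $S(s)\leq\Gamma S(b)$, and therefore $M(b)\leq G(b)S(s)\leq\Gamma G(b)S(b)$.
\end{itemize}
\end{rmk}

\end{document}
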